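\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ko}{K^\circ}
\newcommand{\wh}{\widehat}

\title{Polynomial-Time Covariance Function Estimation on\\ High-Dimensional Domains from Two Measurements per Subject}
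\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study covariance function estimation from $n$ random functions, each measured with noise at $m$ locations in a domain of large dimension $d$.
Learning-based estimators can exploit the assumption that the process depends on the location only through $k$ unknown linear indices.
However, they are global minimizers of a nonconvex loss, and the corresponding regression problem is believed to be computationally intractable.
We show that variation between subjects removes this obstacle.
We consider nondegenerate processes, which include the Gaussian processes whose covariance separates the points of the index space.
For such processes of smoothness $\alpha$, we construct an estimator that runs in cubic time and has squared error of order
$n^{-1}+d/(nm)+(nm)^{-2\alpha/(2\alpha+k)}$, up to a polylogarithmic factor in the last term.
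This rate is minimax optimal, and it holds for every $m\ge2$ under unknown and non-Gaussian designs.
The mean function can be estimated at the same rate, and relevant coordinates can be screened in linear time from $O(\log d)$ measurements.
We also prove that, in standard restricted models of computation, no fixed power of $d$ is a sufficient sample size if nondegeneracy is dropped, if $m=1$, or if the data are accessed only through the usual least-squares loss.
\end{abstract}

\noindent\textit{MSC classes.} Primary 62R10, 62G05; secondary 62C20, 68Q32.\\
\textit{Keywords.} Functional data, curse of dimensionality, multi-index model, statistical--computational gap.

\section{Introduction}

Functional data analysis regards the measurements on each subject as noisy evaluations of a random function.
Principal component analysis, functional regression and the recovery of individual trajectories all start from an estimate of the covariance of that function.
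When the argument of the function is a vector of many conditions, such as position, time and experimental settings, this first step is already a high-dimensional nonparametric problem.

Let $X_1,\dots,X_n$ be independent copies of a centered process $X$ on $\R^d$. The data are
\begin{equation}\label{eq:model}
Y_{ij}=X_i(T_{ij})+\varepsilon_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,m,
\end{equation}
with random locations $T_{ij}$, and the target is $\Ko(s,t)=\E\{X(s)X(t)\}$.
For fixed $d$, there is a detailed theory for local linear smoothers \citep{YMW,ZW}, reproducing kernel methods \citep{CY,WWZ,GS} and sieves \citep{YY}.
Under smoothness alone, the rates deteriorate quickly as $d$ grows.

To avoid this, \citet{SP} and \citet{TY} turn to neural networks.
The latter authors prove an oracle inequality for global minimizers of
\begin{equation}\label{eq:ls}
\frac1{nm(m-1)}\sum_{i=1}^n\sum_{j\ne l}\{Y_{ij}Y_{il}-K(T_{ij},T_{il})\}^2
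\end{equation}
and obtain rates whose exponents reflect the structure of $\Ko$ and not the value of $d$.
They point out that their analysis extends to the affine composition model of \citet{SN}, in which $\Ko(s,t)=H(As,At)$ for an unknown $k\times d$ matrix $A$.
Two questions have to be answered before one can say that the curse of dimensionality has been overcome.
How many measurements are needed as $d$ grows?
Can an accurate estimator be computed?

In regression, the expected answer to the second question is no.
For every $\ell$ there is a smooth function $f$ such that statistical query algorithms and low-degree polynomials need about $d^{\ell/2}$ observations to learn $f(v^\top t)$ under a Gaussian design, although $O(d)$ observations are statistically sufficient \citep{DPLB,DLB}.
Finding $k$ relevant coordinates is likewise believed to take time $d^{\Omega(k)}$; see \citet{MOS}.

In this paper, we show that functional data behave differently.
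We take $X(t)=F(At)$ for a random function $F$ on $\R^k$ and introduce a nondegeneracy condition on $F$.
It holds for Karhunen--Lo\`eve expansions with independent continuous scores whose component functions separate points, and it persists when an arbitrary independent smooth process is added.
Under this condition, we construct an estimator that uses $O\{(nm)^3\}$ operations and satisfies
\[
\E\|\wh K-\Ko\|_2^2\le C\Big\{\frac1n+\frac d{nm}+(nm)^{-2\alpha/(2\alpha+k)}\log^{k+2}(nm)\Big\}
\]
for all $n$, $d$ and $m\ge2$. Here $\alpha$ is the smoothness of $F$, and $C$ does not depend on $n$, $m$ or $d$.
A lower bound shows that no estimator, whatever its cost, can improve on this except in the logarithm.
The design is unknown and may be, for example, uniform on a cube.
To our knowledge, this is the first polynomial-time covariance estimator that is optimal in its dependence on the dimension of the domain.

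The key statistic is the average of $\cos\{\omega(Y-Y')\}\,TT'^\top$ over pairs of measurements from the same subject.
Averaging over subjects turns the cosine into a kernel on the index space, and nondegeneracy says that this kernel annihilates no nonzero measure.
For a nonrandom link the kernel has rank one, which is why regression is harder.
The use of the cosine in place of the product $YY'$ is essential.
We exhibit a Gaussian process that our estimator learns from $O(d)$ measurements, but for which methods that query only the loss \eqref{eq:ls} fail.

Our construction builds on several earlier ideas.
The statistic is a form of inverse regression \citep{Li} with a Fourier transformation of the response \citep{ZZ}.
Its closest relative is the kernel $U$-statistic of \citet{DLB}, which is designed for a single link and a Gaussian design, and whose kernel acts on the responses.
A trace bound is used to obtain a subspace of bounded dimension in \citet{DKKTZ}, and our refinement step is a version of profile least squares \citep{HHI,XTLZ}.
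Shared subspaces have been estimated from many tasks for linear and single-index tasks \citep{TJJ,CCK}, by moment methods for nonlinear tasks \citep{GSOF}, and by neural networks for random Boolean tasks \citep{CHSMS}.
Random perturbations of the design are also known to make index models easier \citep{KST,CMM}.
Here the design is not perturbed, the links are nonparametric, and the source of tractability is the randomness that functional data already possess.

Section~\ref{sec:2} describes the model and the difficulties.
Section~\ref{sec:3} develops dimension reduction from within-subject pairs.
Section~\ref{sec:4} gives the estimator, its optimality and the computational lower bounds, and Section~\ref{sec:5} concludes.
The proofs are collected in the Appendix.

\section{Preliminaries}\label{sec:2}

\subsection{Model and notation}

We observe \eqref{eq:model} with
\[
X_i(t)=F_i(At),\qquad A\in\R^{k\times d},\qquad AA^\top=I_k .
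\]
The $F_i$ are copies of a process $F$ on $\R^k$ that is jointly measurable and continuous in probability.
The $T_{ij}$ are copies of $T\sim P_T$, and the $\varepsilon_{ij}$ are copies of a centered variable $\varepsilon$.
All of these are independent. The matrix $A$ and the three laws are unknown.
With $H(z,z')=\E\{F(z)F(z')\}$ we have $\Ko(s,t)=H(As,At)$.
Our upper bounds do not use centering; for an uncentered process, $\Ko$ denotes the second-moment function.

We write $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\cdot\|_2$ for the norm of $L^2(P_T^{\otimes2})$ or $L^2(P_T)$.
Unless stated otherwise, $m\ge2$, and the measurements on each subject are arranged in $\lfloor m/2\rfloor$ disjoint pairs $(T,T',Y,Y')$.
A \emph{batch} of $b$ subjects thus contains $N_b=b\lfloor m/2\rfloor$ pairs, and $\Av_b$ denotes the average over them.

Fix $L\ge1$, $\omega>0$ and an integer $\alpha\ge2$.

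\begin{assumption}[Moments]\label{as:1}
$\E TT^\top=I_d$, and $\E\exp\{(u^\top T)^2/L\}\le2$ for all unit vectors $u$.
Moreover, $\E\varepsilon^2\le\min\{L,1/(2\omega^2)\}$.
\end{assumption}

\begin{assumption}[Marginal densities]\label{as:2}
For $j\le2k$ and every $j\times d$ matrix $O$ with orthonormal rows, $OT$ has a density that is at most $L$ everywhere and at least $1/L$ on $\{|x|\le1/L\}$.
\end{assumption}

\begin{assumption}[Smoothness]\label{as:3}
$F$ is $\alpha$ times continuously differentiable in mean square.
For all $z$ and all multi-indices $\beta$ of order at most $\alpha$, we have $\E\{\partial^\beta F(z)\}^2\le L$ and $\E F(z)^4\le L$.
\end{assumption}

A centered isotropic log-concave density on $\R^j$ is bounded above everywhere, and below on the ball of radius $1/9$, by positive constants depending only on $j$ \citep[Theorem~5.14]{LV}.
Hence the standardized uniform distribution on a cube or a ball, and the Gaussian distribution, satisfy the design conditions with $L$ depending only on $k$.
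Assumption~\ref{as:3} gives $|\partial_z^\beta\partial_{z'}^{\beta'}H|\le L$ for $\beta,\beta'$ of order at most $\alpha$.
It is a $k$-variate, uniform version of the tensor product condition of \citet{CY}.

\subsection{Difficulty of estimation on a high-dimensional domain}

Suppose that $T$ is Gaussian and $k=1$.
If $H$ is orthogonal to the polynomials of degree less than $\ell$ in each argument, then the kernels $H(v^\top s,v^\top t)$ for two random directions have correlation $O(d^{-\ell})$.
The loss \eqref{eq:ls} is then almost flat outside a small neighborhood of the truth.
In regression, one may hope to repair this by transforming the response, but there are links for which no transformation helps.

A second difficulty arises when $T$ is not elliptical, as for the cube.
Then $\E(T\mid AT)$ is not linear, and inverse regression does not in general return vectors in the row space of $A$.
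We therefore do not try to estimate that space spectrally.
We only find a space of bounded dimension that nearly contains it, which is enough to start a local method.

\section{A theory of dimension reduction from within-subject pairs}\label{sec:3}

Define the \emph{characteristic kernel} of $F$ by
\[
\kappa_F(z,z')=\E\exp[\ii\omega\{F(z)-F(z')\}].
\]
For a bounded kernel $\kappa$ and a finite complex measure $\mu$ on $\R^k$, let $\Ec_\kappa(\mu)=\iint\kappa(z,z')\,\mu(dz)\bar\mu(dz')$. Thus
\begin{equation}\label{eq:energy}
\Ec_{\kappa_F}(\mu)=\E\Big|\int e^{\ii\omega F}\,d\mu\Big|^2 .
\end{equation}
As in \citet{SGFSL}, we call $\kappa$ \emph{integrally strictly positive definite} if $\Ec_\kappa(\mu)>0$ for all $\mu\neq0$.

\begin{definition}[Nondegeneracy]
The process $F$ is \emph{nondegenerate} if $\kappa_F$ is integrally strictly positive definite.
A class $\Pc$ of laws is \emph{uniformly nondegenerate} if every sequence in $\Pc$ has a subsequence along which $\kappa_F$ converges locally uniformly to an integrally strictly positive definite kernel.
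\end{definition}

A single nondegenerate law forms a uniformly nondegenerate class.
The next result shows that the usual models of functional data are covered.

\begin{proposition}\label{prop:nondeg}
The following statements hold for every $\omega>0$.
\begin{itemize}
\item[(i)] Let $\varphi_1,\varphi_2,\dots$ be a finite or infinite list of bounded continuous functions that separate the points of $\R^k$.
Suppose that $F=\sum_{r\le J}\xi_r\varphi_r+F_J$, where $(\xi_1,\dots,\xi_J)$ has a density and is independent of the process $F_J$.
This is required for every $J$ if the list is infinite, and for $J$ equal to its length otherwise.
Then $F$ is nondegenerate.
\item[(ii)] Let $\varrho(z,z')>0$ for $z\ne z'$.
The centered Gaussian processes that satisfy Assumption~\ref{as:3} and $\E\{F(z)-F(z')\}^2\ge\varrho(z,z')$ form a uniformly nondegenerate class.
\item[(iii)] If $\Pc_0$ is uniformly nondegenerate, then so is the class of all sums $G+F'$, where $G$ has its law in $\Pc_0$ and $F'$ is independent of $G$ and satisfies Assumption~\ref{as:3}.
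\end{itemize}
\end{proposition}

By (iii), an arbitrarily small Gaussian component with a point-separating covariance makes any smooth process nondegenerate.
In the rest of the paper, $\Pc$ is a fixed uniformly nondegenerate class containing the law of $F$.
Constants may depend on $(k,\alpha,L,\omega,\Pc)$, but never on $n$, $m$, $d$, $A$ or the particular laws.

Our dimension reduction is based on
\begin{equation}\label{eq:M}
\wh M=\Av_n\Big[\cos\{\omega(Y-Y')\}\,\frac{TT'^\top+T'T^\top}2\Big].
\end{equation}
For an integer $p$, let $\wh U$ be the span of the $\min(p,d)$ leading eigenvectors of $\wh M$, and let $\wh P$ be the orthogonal projection onto $\wh U$.
Let $\wh S$ be the set of indices of the $\min(p,d)$ largest diagonal entries of $\wh M$.

\begin{theorem}\label{thm:reduction}
Suppose that Assumption~\ref{as:1} holds. For every $\epsilon\in(0,1)$ there are constants $p\ge k$ and $C$, which may also depend on $\epsilon$, with the following properties.
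\begin{itemize}
\item[(i)] If $nm\ge Cd$, then $\|A(I-\wh P)\|_\op\le\epsilon$ with probability at least $1-C/n$.
\item[(ii)] If $nm\ge C\log(2d)$, then, with probability at least $1-C/n$, the set $\wh S$ contains the index of every column of $A$ whose norm exceeds $\epsilon$.
\end{itemize}
\end{theorem}

The theorem requires no design density and no smoothness of $F$.
It applies, for instance, to the uniform design on $\{-1,1\}^d$.
Part (ii) leads to the following transfer principle.

\begin{corollary}\label{cor:junta}
Suppose that Assumption~\ref{as:1} holds, $\sup_z\E F(z)^4\le L$, and $X(t)$ depends on $k$ unknown coordinates, so that the rows of $A$ are rows of $I_d$.
Take any estimator for $k$-dimensional domains with values in $[-L,L]$.
Let $R$ be its mean squared error when it is given the correct coordinates of $\lfloor n/3\rfloor$ subjects.
If $n\ge3$ and $nm\ge C\log(2d)$, then $O(nmd)$ operations and a bounded number of runs of this estimator produce $\wh K$ with
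\[
\E\|\wh K-\Ko\|_2^2\le 2R+C/n .
\]
\end{corollary}

Thus any procedure for low-dimensional domains, including the network estimators of \citet{TY}, extends to $d$ as large as $e^{cnm}$ without a search over $\binom dk$ subsets.
Hierarchical compositions of bounded depth and bounded fan-in \citep{SH} depend on a bounded number of coordinates, so nondegenerate processes of that form are covered.

\section{Covariance function estimation in polynomial time}\label{sec:4}

\subsection{Convergence rates for the affine composition model}\label{sec:est}

The estimator has constant tuning parameters $\delta,\eta,\gamma,p$, which are chosen in Appendix~\ref{app:upper}.
It uses the following ridge fit.
Given a batch of size $b$ and a matrix $B\in\R^{k\times d}$, put $\Lambda_b=\log(eN_b)$, $\rho=(8L\Lambda_b)^{1/2}$ and
\[
\mathcal I_b=\big\{(a,a')\in\mathbb Z^k\times\mathbb Z^k:\ (1+|a|/\rho)(1+|a'|/\rho)\le N_b^{1/(2\alpha+k)}\big\}.
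\]
Let $D_b=\#\mathcal I_b$ and $\lambda=\delta^{-2}D_b\Lambda_b/N_b$.
Let $\phi(s,t)\in\R^{2D_b}$ list the cosines and sines of $\pi(a^\top Bs+a'^\top Bt)/(2\rho)$ for $(a,a')\in\mathcal I_b$.
Define $\wh h_B=\phi^\top\wh\theta$, where $\wh\theta$ minimizes
\[
\Av_b\{YY'-\phi(T,T')^\top\theta\}^2+\lambda|\theta|^2 .
\]

We also fix a finite set $\mathcal G$ of functions $\Gamma=(\Gamma_1,\Gamma_2):\R^{2k}\to\R^k\times\R^k$ with $|\Gamma|\le2kL$.
We require that every map with supremum norm and Lipschitz constant at most $2kL$ is within $\delta$ of some $\Gamma\in\mathcal G$ on the ball of radius $\delta^{-2}$.
Step functions with values on a grid will do.

If $n<C$ or $nm<Cd$, for a large constant $C$, we set $\wh K=0$.
Otherwise we form four disjoint groups of $n_0=\lfloor n/4\rfloor$ subjects and use one group in each of the following stages.

\begin{itemize}
\item[1.] \emph{Reduction.} Compute $\wh U$.
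Let $\mathcal B$ be a $(\delta/2)$-net, of bounded size, of the set of $k\times d$ matrices whose rows are orthonormal and lie in $\wh U$.

\item[2.] \emph{Descent.} Let $b_j=\lfloor\gamma n_0(1-\gamma)^{J-j}/2\rfloor$ for $j=1,\dots,J$, where $J$ is the largest integer for which $b_1\ge1$. Note that $2\sum_jb_j\le n_0$.
For each $(B_0,\Gamma)\in\mathcal B\times\mathcal G$, start from $\Delta=0$ and repeat the following for $j=1,\dots,J$.
Put $B=B_0+\Delta$ and compute $\wh h_B$ from a new batch of size $b_j$.
From a second new batch of that size, compute
\[
\wh G=\Av_{b_j}\big[\Psi(T,T')\{YY'-\wh h_B(T,T')\}\big],
\]
where
\[
\Psi(s,t)=\mathbf 1\{|s|^2+|t|^2\le d\delta^{-4}\}\,\{\Gamma_1(Bs,Bt)s^\top+\Gamma_2(Bs,Bt)t^\top\}(I-B_0^\top B_0).
\]
Replace $\Delta$ by the projection of $\Delta+\eta\wh G$ onto the ball of radius $2\delta$.
Different pairs $(B_0,\Gamma)$ use the same batches.

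\item[3.] \emph{Fit.} For each final $B$, compute $\wh h_B$ and truncate it to $[-L,L]$.

\item[4.] \emph{Selection.} Let $\wh K$ minimize $\Av_{n_0}\{YY'-K(T,T')\}^2$ among these candidates.
\end{itemize}

\begin{theorem}\label{thm:upper}
Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold and that the laws in $\Pc$ satisfy Assumption~\ref{as:3}.
Then, for all $n\ge1$, $m\ge2$ and $d\ge k$,
\begin{equation}\label{eq:rate}
\E\|\wh K-\Ko\|_2^2\le C\Big\{\frac1n+\frac d{nm}+(nm)^{-2\alpha/(2\alpha+k)}\log^{k+2}(nm)\Big\}.
\end{equation}
The estimator is computed with at most $C(nm)^3$ arithmetic operations, where a spectral decomposition of order $d$ is counted as $O(d^3)$ operations.
\end{theorem}

The dimension enters only through the term $d/(nm)$.
Up to the logarithm, the transition to the parametric rate $1/n$ occurs at $m\asymp\max\{d,n^{k/(2\alpha)}\}$.
Symmetrizing $\wh K$ and projecting it onto the positive semidefinite kernels can only reduce the error.

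\begin{corollary}\label{cor:mean}
Under the same conditions, the mean function $\mu^\circ(t)=\E X(t)$ can be estimated within the bound \eqref{eq:rate} with $O\{(nm)^3\}$ operations.
So can the covariance function $\Ko-\mu^\circ\otimes\mu^\circ$ of an uncentered process.
\end{corollary}

By Proposition~\ref{prop:nondeg}(iii), the link function of the mean may be any smooth function, including those that are hard in regression.
The corollary is a computational counterpart of the theory of deep mean estimation in \citet{YYZ}.

\subsection{Minimax lower bound}

\begin{theorem}\label{thm:lower}
Fix any design satisfying Assumptions~\ref{as:1} and~\ref{as:2}, and let $\varepsilon\sim N(0,\sigma^2)$ with $\sigma>0$.
Let $\Pc$ be as in Theorem~\ref{thm:upper}.
Suppose that there are a centered process $G$ and a number $c_1>0$ such that $\Pc$ contains the law of $G+\xi g$ for every smooth function $g$ whose derivatives of orders $0,\dots,\alpha$ are bounded by $c_1$. Here $\xi\sim N(0,1)$ is independent of $G$.
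Then, with $c>0$ depending also on $\sigma$ and $c_1$,
\[
\inf_{\widetilde K}\sup_{A,\,\Pc}\E\|\widetilde K-\Ko\|_2^2\ge c\min\Big\{1,\ \frac1n+\frac d{nm}+(nm)^{-2\alpha/(2\alpha+k)}\Big\}.
\]
\end{theorem}

The richness condition holds for the classes in Proposition~\ref{prop:nondeg}(ii) and (iii) as soon as they contain a centered member that satisfies Assumption~\ref{as:3} with a constant smaller than $L$.
For these classes there is no statistical--computational gap, apart from a possible polylogarithmic factor.

\subsection{Comparison with least squares and regression}\label{sec:hard}

In this subsection, $k=1$, $A=v^\top$ and $T\sim N(0,I_d)$.
Let $Z\sim N(0,1)$, and let $h_q$ be the orthonormal Hermite polynomials.
Fix $\ell\ge3$.
Lemma~\ref{lem:blind} provides nonconstant smooth functions $f_1,f_2,\dots$ that separate the points of $\R$, have derivatives of orders $0,\dots,\alpha$ bounded by one, and satisfy
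\begin{equation}\label{eq:blind}
\E f_r(Z)=0,\qquad \E\{h_q(Z)\mid f_r(Z)\}=0\quad(1\le q<\ell).
\end{equation}
Put $H=\sum_r2^{-r}f_r\otimes f_r$ and $K_v(s,t)=H(v^\top s,v^\top t)$. The norm $\sigma_H=\|K_v\|_2$ is positive and does not depend on $v$ or $d$.
The centered Gaussian process with covariance $H$ is nondegenerate, so Theorem~\ref{thm:upper} estimates $K_v$ to any fixed accuracy from $O(d)$ measurements.

Differences and derivatives of the expectation of \eqref{eq:ls} depend on the process only through inner products $\langle q,\Ko\rangle$.
A \emph{correlation query} with tolerance $\tau$ specifies a function $q$ with $\|q\|_2\le1$ and receives an arbitrary number within $\tau$ of $\langle q,\Ko\rangle$.
This is the standard model for gradient training on a squared loss \citep{DLS}.

\begin{theorem}\label{thm:csq}
Let $d$ be sufficiently large.
Consider a deterministic algorithm that makes at most $\exp(\sqrt d/6)$ adaptive correlation queries with tolerance $2\sigma_Hd^{-\ell/4}$.
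For some $v$ and some valid answers, its output satisfies $\|\widetilde K-K_v\|_2^2\ge\sigma_H^2/2$.
\end{theorem}

For bounded $m$, this tolerance is the accuracy of an average over about $d^{\ell/2}$ subjects.
The theorem applies to every network architecture.

We next show that neither nondegeneracy nor the second measurement can be omitted.
Let $\xi\sim N(0,1)$, let the noise be Gaussian, and consider three cases.
\begin{itemize}
\item[(a)] $F=\xi f_1$. This is a Gaussian process that does not separate points.
\item[(b)] $F=\xi f_\nu$, where $\nu$ is independent of $\xi$ and $\Pr(\nu=r)=2^{-r}$. This non-Gaussian process has the point-separating covariance $H$ above.
\item[(c)] $m=1$ and $F=f_1+G$, where $G$ is centered Gaussian with covariance $e^{-(z-z')^2}$. This process is nondegenerate, and the target is its mean.
\end{itemize}
Let $P_1$ be the law of the data when $v$ is uniform on the sphere.
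Let $P_0$ be the law under which the array of locations and the array of responses keep their distributions but are independent.
An accurate estimator would distinguish $P_0$ from $P_1$, through the average of $YY'\widetilde K(T,T')$, or of $Y\widetilde\mu(T)$, over held-out subjects.

\begin{theorem}\label{thm:lowdeg}
In each of the cases (a)--(c), suppose that $nm\le\{d/(16D)\}^{\ell/2}$.
Let $\Theta$ be a polynomial of degree at most $D$ in the locations whose coefficients are square-integrable functions of the responses. Then
\[
(\E_1\Theta-\E_0\Theta)^2\le2^{\ell+1}\,nm\,(D/d)^{\ell/2}\operatorname{Var}_0\Theta .
\]
\end{theorem}

Bounds of this kind, with $D$ a power of $\log d$, are the usual evidence that no robust polynomial-time algorithm exists \citep{KWB}.
Case (c) is the regression problem of \citet{DPLB}, and we follow their arguments in all three cases.
Together with Corollary~\ref{cor:mean}, it shows that a second measurement per subject lowers the exponent of $d$ from at least $\ell/2$ to one.
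Case (b) shows that the cost of estimating a covariance function is not determined by that function.

\begin{remark}
Theorems~\ref{thm:csq} and~\ref{thm:lowdeg} concern restricted models of computation and are not statements about all algorithms.
On the positive side, $k$ is fixed, and the constants in Theorems~\ref{thm:reduction} and~\ref{thm:upper} come from compactness and from finite nets.
They can be very large, and we do not claim that the estimator is practical in its present form.
\end{remark}

\section{Conclusion}\label{sec:5}

We have shown that the covariance function of a nondegenerate process with low-dimensional linear structure can be estimated in polynomial time at the minimax rate, up to a polylogarithmic factor.
The number of measurements needs to grow only linearly in the dimension of the domain, or logarithmically when the structure is aligned with the coordinates.
The result covers sparse and dense designs alike.
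The information that makes this possible lies in the joint distribution of two measurements on a subject, and it is lost when they are reduced to a correlation.

It would be useful to obtain explicit constants for specific families such as Mat\'ern processes.
Another open problem is to attain the optimal rate under the design conditions of Theorem~\ref{thm:reduction} alone, which would allow nonlinear indices built from a general dictionary.

\appendix

\section{Proof of Proposition~\ref{prop:nondeg}}

(i) Suppose that \eqref{eq:energy} vanishes. For $x\in\R^J$, consider
\[
\int\exp\Big\{\ii\omega\Big(\sum_{r\le J}x_r\varphi_r+F_J\Big)\Big\}\,d\mu .
\]
This is a real-analytic function of $x$, because the $\varphi_r$ are bounded.
By Fubini's theorem, for almost every realization of $F_J$ it vanishes on a set of positive Lebesgue measure, and hence identically.
Substituting $x=\xi+y$, we find that almost surely
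\[
\int\exp\Big(\ii\omega\sum_{r\le J}y_r\varphi_r\Big)e^{\ii\omega F}\,d\mu=0\qquad\text{for all }y\in\R^J .
\]
Fix a realization for which this holds for all the relevant $J$.
By uniqueness of Fourier transforms, the image of the measure $e^{\ii\omega F}\mu$ under $\Phi=(\varphi_r)_r$ is zero.
Since $\Phi$ is continuous and injective, every compact subset of $\R^k$ is the preimage of a compact set.
Hence $e^{\ii\omega F}\mu=0$, and $\mu=0$.

(ii) By the Arzel\`a--Ascoli theorem, along a subsequence the covariances converge locally uniformly to a bounded continuous covariance $H$.
It satisfies
\[
H(z,z)-2H(z,z')+H(z',z')\ge\varrho(z,z').
\]
The characteristic kernels converge to the exponential of $-\omega^2/2$ times the left side, which is the characteristic kernel of the centered Gaussian process with covariance $H$.
That process has the expansion $\sum_r\xi_r\varphi_r$, where the $\xi_r$ are independent standard normal and $(\varphi_r)$ is an orthonormal basis of the reproducing kernel Hilbert space of $H$.
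The $\varphi_r$ are bounded and continuous, and $\sum_r\{\varphi_r(z)-\varphi_r(z')\}^2\ge\varrho(z,z')$. Thus (i) applies.

(iii) We have $\kappa_{G+F'}=\kappa_G\kappa_{F'}$, and the kernels $\kappa_{F'}$ are uniformly Lipschitz.
Along a subsequence, the product converges to $\kappa\kappa'$.
Here $\kappa$ is integrally strictly positive definite, and $\kappa'$ is continuous and positive semidefinite with unit diagonal.
Write $\kappa'(z,z')=\sum_r\psi_r(z)\bar\psi_r(z')$ with continuous $\psi_r$, so that $\sum_r|\psi_r|^2=1$.
Then $\Ec_{\kappa\kappa'}(\mu)=\sum_r\Ec_\kappa(\psi_r\mu)$.
If $\mu\ne0$, at least one of the measures $\psi_r\mu$ is nonzero. \qed

\section{Proofs of Theorem~\ref{thm:reduction} and Corollary~\ref{cor:junta}}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
\textbf{Step 1. (The population matrix).}
Let $w_i=\int e^{\ii\omega F_i(At)}t\,P_T(dt)\in\mathbb C^d$.
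The coordinates of $T$ are orthonormal in $L^2(P_T)$, so Bessel's inequality gives $|w_i|\le1$.
Put $q=|\E e^{\ii\omega\varepsilon}|^2$. For an independent copy $\varepsilon'$ of $\varepsilon$,
\[
1\ge q=\E\cos\{\omega(\varepsilon-\varepsilon')\}\ge1-\omega^2\E\varepsilon^2\ge1/2 .
\]
By independence,
\[
\bar M:=\E(\wh M\mid F_1,\dots,F_n)=\frac qn\sum_{i=1}^n\operatorname{Re}(w_iw_i^*).
\]
Thus $M=\E\wh M$ is positive semidefinite, $\operatorname{tr}M\le1$, and $\E|\bar M-M|^2\le1/n$.

For a unit vector $u$, define the signed measure $\mu_u(S)=\E[u^\top T\,\mathbf 1\{AT\in S\}]$.
Then $u^\top w_i=\int e^{\ii\omega F_i}d\mu_u$, and so
\begin{equation}\label{eq:muu}
u^\top Mu=q\,\Ec_{\kappa_F}(\mu_u),\qquad\int z\,d\mu_u=Au,\qquad\int(1+|z|^2)\,d|\mu_u|\le C.
\end{equation}
The last bound follows from the Cauchy--Schwarz inequality and Assumption~\ref{as:1}.

\medskip\noindent\textbf{Step 2. (Small values of $M$ are nearly orthogonal to $A$).}
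We claim that there is a constant $\tau\in(0,1)$ such that, for unit vectors $u$,
\begin{equation}\label{eq:key}
u^\top Mu\le3\tau\quad\Longrightarrow\quad|Au|\le\epsilon .
\end{equation}
Otherwise, by \eqref{eq:muu}, there are characteristic kernels $\kappa_j$ from $\Pc$ and signed measures $\mu_j$ on $\R^k$ with
\[
\Ec_{\kappa_j}(\mu_j)\to0,\qquad\Big|\int z\,d\mu_j\Big|>\epsilon,\qquad\int(1+|z|^2)\,d|\mu_j|\le C.
\]
Pass to a subsequence along which the positive and negative parts of $\mu_j$ converge weakly, and $\kappa_j$ converges locally uniformly to an integrally strictly positive definite $\kappa$.
Let $\mu$ be the weak limit of $\mu_j$.
The measures are tight and the kernels are bounded by one, so $\Ec_\kappa(\mu)=\lim\Ec_{\kappa_j}(\mu_j)=0$. Hence $\mu=0$.
The moment bound gives $\int z\,d\mu_j\to\int z\,d\mu=0$, a contradiction.

\medskip\noindent\textbf{Step 3. (Concentration).}
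Given $F_1,\dots,F_n$, the quantity $u^\top\wh Mu$ is an average of $N_n$ independent variables with bounded subexponential norms.
Bernstein's inequality \citep[Section~2.8]{V} gives
\[
\Pr\{|u^\top(\wh M-\bar M)u|>\tau/4\}\le2\exp(-c\tau^2N_n).
\]
The operator norm of a symmetric matrix is at most twice the maximum of its absolute quadratic form over a $(1/4)$-net of the sphere, and such a net has at most $9^d$ points.
With Chebyshev's inequality for $\bar M-M$, we obtain
\begin{align*}
\Pr(\|\wh M-M\|_\op>\tau)&\le4/(n\tau^2)+2\cdot9^d\exp(-c\tau^2N_n),\\
\Pr\big(\max_a|\wh M_{aa}-M_{aa}|>\tau\big)&\le4/(n\tau^2)+2d\exp(-c\tau^2N_n).
\end{align*}
Under the conditions of (i) and (ii), respectively, these bounds are at most $C/n$.

\medskip\noindent\textbf{Step 4. (Conclusion).}
Take $p=\max\{k,\lceil1/\tau\rceil\}$. There is nothing to prove if $d\le p$.
Since $\operatorname{tr}M\le1$, the $(p+1)$th largest eigenvalue of $M$ is at most $\tau$.
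If $\|\wh M-M\|_\op\le\tau$, then Weyl's inequality shows that every unit vector $u\perp\wh U$ has $u^\top\wh Mu\le2\tau$, and therefore $u^\top Mu\le3\tau$.
Now \eqref{eq:key} proves (i).
The same argument for the diagonal entries gives $M_{aa}\le3\tau$ for $a\notin\wh S$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:junta}]
Compute $\wh S$, with $\epsilon=1/2$, from one third of the subjects. Only the diagonal of $\wh M$ is needed.
With probability at least $1-C/n$, the set $\wh S$ contains all the relevant coordinates.
On the second third, run the given estimator for each of the at most $p^k$ ordered $k$-tuples from $\wh S$.
On the last third, select among the results by Lemma~\ref{lem:select}.
The event on which screening fails contributes at most $4L^2C/n$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor:mean}}\label{app:upper}

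The technical lemmas are in Appendix~\ref{app:tech}.
Here and there, $0<\delta\le1/10$, the constants $c,C$ do not depend on $\delta$ until $\delta$ has been chosen, and $C_\delta$ may depend on it.
Write
\[
r(b)=\frac1b+\frac d{N_b}+\Lambda_b^{k+2}N_b^{-2\alpha/(2\alpha+k)},
\]
so that $r(b)\le(n/b)\,r(n)$ for $b\le n$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textbf{Step 1. (Local coordinates).}
Let $B_0$ have orthonormal rows and satisfy $|B_0-A|\le\delta$. Define $\Vc=\{V\in\R^{k\times d}:VB_0^\top=0\}$ and
\[
Q=AB_0^\top,\qquad H^*(z,z')=H(Qz,Qz'),\qquad\Delta^*=Q^{-1}A(I-B_0^\top B_0).
\]
The singular values of $Q$ lie in $[1-\delta,1]$.
Hence $\Delta^*\in\Vc$ and $|\Delta^*|\le2\delta$, and the mixed derivatives of $H^*$ of order at most $\alpha$ in each argument are bounded by $C$.
Also $Q(B_0+\Delta^*)=A$.

Let $\Delta\in\Vc$ with $|\Delta|\le2\delta$, and put $B=B_0+\Delta$ and $H^*_B(s,t)=H^*(Bs,Bt)$. Note that $BB^\top=I+\Delta\Delta^\top$.
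Define $\Jc:\Vc\to L^2(P_T^{\otimes2})$ by
\[
(\Jc V)(s,t)=\nabla_1H^*(Bs,Bt)^\top Vs+\nabla_2H^*(Bs,Bt)^\top Vt .
\]
Assumption~\ref{as:1} gives $\E|VT|^4\le C|V|^4$.
Thus $\|\Jc\|_\op\le C$, and for $V=\Delta^*-\Delta$, Taylor's formula yields
\begin{equation}\label{eq:taylor}
\Ko=H_B^*+\Jc V+\mathrm{Rem},\qquad\|\mathrm{Rem}\|_2\le C|V|^2\le C\delta|V| .
\end{equation}

Choose $\Gamma\in\mathcal G$ within $\delta$ of $\nabla H^*$ on the ball of radius $\delta^{-2}$. This choice does not depend on $\Delta$.
Let $\widetilde\Jc V=\langle\Psi,V\rangle$.
By Markov's inequality, the event that $|BT|^2+|BT'|^2>\delta^{-4}$ or $|T|^2+|T'|^2>d\delta^{-4}$ has probability at most $C\delta^4$.
Outside this event we use the bound on $\Gamma-\nabla H^*$, and on it we use the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:jac}
\|\widetilde\Jc-\Jc\|_\op\le C\delta .
\end{equation}

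\medskip\noindent\textbf{Step 2. (The population update).}
For a batch size $b$, let $\Sigma=\E\phi\phi^\top$, and define the population ridge operator by
\[
\Sc f=\phi^\top(\Sigma+\lambda I)^{-1}\E(\phi f).
\]
Let $\Pi$ be the conditional expectation given $(BT,BT')$.
The operator $\Sc$ is a positive semidefinite contraction whose range consists of functions of $(BT,BT')$, so $0\preceq\Sc\preceq\Pi$.
By Lemma~\ref{lem:coercive}, the self-adjoint operator $\Ac=\Jc^*(I-\Sc)\Jc$ on $\Vc$ satisfies
\[
c_*I\preceq\Ac\preceq C_*I
\]
with constants that do not depend on $\delta$, $B$ or $b$.
Set $\eta=1/C_*$ and $\gamma=c_*/(2C_*)$. Then $\|I-\eta\Ac\|_\op\le1-2\gamma$.

\medskip\noindent\textbf{Step 3. (Error of one update).}
Condition on the current $\Delta$ and let $V=\Delta^*-\Delta$.
Lemma~\ref{lem:ridge} and \eqref{eq:taylor} give $\|(I-\Sc)\Ko\|_2^2\le C|V|^2+C_\delta r(b)$, and then
\begin{equation}\label{eq:fit}
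\E\|\wh h_B-\Sc\Ko\|_2^2\le C\delta^2|V|^2+C_\delta r(b),\qquad\E\|\wh h_B-\Ko\|_2^2\le C|V|^2+C_\delta r(b).
\end{equation}
Since $D_b\le CN_b$ and $\|\Ko\|_2\le L$, the same lemma also gives $\E\|\wh h_B-\Ko\|_2^2\le C$.

Given $\wh h_B$, the mean of $\wh G$ is $\widetilde\Jc^*(\Ko-\wh h_B)$.
We apply Lemma~\ref{lem:var} with $\psi=\Psi$, using $|\Psi|^2\le C\delta^{-4}d$ and $\|\widetilde\Jc\|_\op\le C$. It gives
\[
\E|\wh G-\widetilde\Jc^*(\Ko-\wh h_B)|^2\le C_\delta\,d/N_b+C/b .
\]
By \eqref{eq:taylor},
\[
\widetilde\Jc^*(\Ko-\wh h_B)-\Ac V
=\widetilde\Jc^*(\Sc\Ko-\wh h_B)+\widetilde\Jc^*(I-\Sc)(H_B^*+\mathrm{Rem})+(\widetilde\Jc-\Jc)^*(I-\Sc)\Jc V .
\]
We bound the three terms by \eqref{eq:fit}, by Lemma~\ref{lem:ridge} with \eqref{eq:taylor}, and by \eqref{eq:jac}, respectively. Altogether,
\[
(\E|\wh G-\Ac V|^2)^{1/2}\le C\delta|V|+C_\delta\,r(b)^{1/2}.
\]
We now fix $\delta$ so small that $C\eta\delta\le\gamma$.
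The matrix $\wh G$ lies in $\Vc$, and projection onto the ball does not increase the distance to $\Delta^*$.
Hence the updated error $V_+$ satisfies $|V_+|\le|(I-\eta\Ac)V|+\eta|\wh G-\Ac V|$, and
\begin{equation}\label{eq:contract}
(\E|V_+|^2)^{1/2}\le(1-\gamma)|V|+C\,r(b)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 4. (Iteration).}
Let $e_j$ be the root mean square of $|\Delta^*-\Delta|$ after $j$ updates.
Each update uses new subjects, so \eqref{eq:contract} and Minkowski's inequality give $e_j\le(1-\gamma)e_{j-1}+Cr(b_j)^{1/2}$.
We have $r(b_j)\le C(1-\gamma)^{-(J-j)}r(n)$, and the maximality of $J$ gives $(1-\gamma)^J\le C/n$. Therefore
\[
e_J\le\frac Cn+C\,r(n)^{1/2}\sum_{j=1}^J(1-\gamma)^{(J-j)/2}\le C\,r(n)^{1/2}.
\]
By \eqref{eq:fit} with $b=n_0$, the candidate produced from $(B_0,\Gamma)$ has mean squared error at most $Cr(n)$.
Truncation does not increase this error, because $|\Ko|\le L$.

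\medskip\noindent\textbf{Step 5. (Initialization and selection).}
If $n<C$ or $nm<Cd$, then \eqref{eq:rate} holds for $\wh K=0$.
Otherwise, apply Theorem~\ref{thm:reduction}(i) with $\epsilon=\delta/(4\sqrt k)$. This fixes $p$.
On the event in that theorem, the singular values of $A\wh P$ lie in $[(1-\epsilon^2)^{1/2},1]$.
The matrix $B'=(A\wh PA^\top)^{-1/2}A\wh P$ then has orthonormal rows in $\wh U$, and $\|B'-A\|_\op\le\epsilon^2+\epsilon$. Hence $|B'-A|\le\delta/2$.

Thus, with probability at least $1-C/n$, some $B_0\in\mathcal B$ satisfies $|B_0-A|\le\delta$.
Steps 1--4 apply to it conditionally on the first group.
On the complementary event, every candidate has squared error at most $4L^2$.
The number of candidates is bounded, so Lemma~\ref{lem:select} gives $\E\|\wh K-\Ko\|_2^2\le Cr(n)$, which is \eqref{eq:rate}.

Finally, the reduction costs $O(nmd^2+d^3)$ operations, and $d\le Cnm$.
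One update costs $O(N_bd+N_bD_b^2+D_b^3)=O(N_bd+N_b^3)$ operations.
Summing over the batches gives $O\{(nm)^3\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
We may assume $n\ge3$. Set two subjects aside, and let $t_1,t_2,t_3$ be three of their locations.
The processes $F\pm1$ have the same characteristic kernel as $F$ and satisfy the assumptions with a larger $L$.
Apply Theorem~\ref{thm:upper} to the responses $Y_{ij}\pm1$ of the remaining subjects, obtaining $\wh K_\pm$.
Then $\wh\Xi=(\wh K_+-\wh K_-)/2$ estimates $\mu^\circ(s)+\mu^\circ(t)$ at the rate \eqref{eq:rate}. Put
\[
\wh\mu(s)=\wh\Xi(s,t_1)-\tfrac12\{\wh\Xi(t_1,t_2)+\wh\Xi(t_1,t_3)-\wh\Xi(t_2,t_3)\}.
\]
This formula returns $\mu^\circ$ when $\wh\Xi$ is exact, and each of its four terms is evaluated at a pair with law $P_T^{\otimes2}$ that is independent of $\wh\Xi$.
This proves the claim for the mean.
For the covariance, truncate $\wh\mu$ to $[-\sqrt L,\sqrt L]$ and use $\wh K-\wh\mu\otimes\wh\mu$.
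\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

We use two standard results \citep[Theorems~2.2 and~2.5]{Ts}.
The minimax risk is at least a constant multiple of $s^2$ if there are two parameters at distance $s$ with bounded Kullback--Leibler divergence.
The same is true if there are $\mathsf M+1\ge3$ parameters at mutual distances at least $s$ whose divergences are at most $(\log\mathsf M)/16$.
If two models $X$ and $X'$ are built from the same $(G,\xi)$, then revealing the $(G_i,\xi_i)$ shows that their divergence is at most
\begin{equation}\label{eq:kl}
nm\,\E\{X(T)-X'(T)\}^2/(2\sigma^2).
\end{equation}
It suffices to treat the three terms separately. Let $A_0=(I_k,0)$.

\medskip\noindent\textbf{Step 1. (The term $1/n$).}
Take $A=A_0$ and let $g$ be one of the constants $c_1/2$ and $(c_1/2)(1+n^{-1/2})$.
The covariances differ by at least $cn^{-1/2}$.
The data depend on $g$ only through the $n$ normal variables $g\xi_i$, so the divergence is bounded.
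This step also settles the other two terms when $nm$, respectively $d$, is bounded.

\medskip\noindent\textbf{Step 2. (The nonparametric term).}
Take $A=A_0$ and $h=(nm)^{-1/(2\alpha+k)}$.
Place $J\asymp h^{-k}$ disjoint translates $\chi_j$ of a smooth bump of width $h$ and height one in the ball of radius $1/L$.
For $w\in\{0,1\}^J$, let $g_w=c_1/2+c'h^\alpha\sum_jw_j\chi_j$, with $c'$ small.
By the Varshamov--Gilbert bound and Assumption~\ref{as:2}, there are $e^{cJ}$ such functions whose mutual $L^2$ distances under the law of $A_0T$ are of order $c'h^\alpha$.
Since
\[
\|g\otimes g-g'\otimes g'\|_2^2\ge\tfrac12\|g-g'\|_2^2\,\|g+g'\|_2^2,
\]
the covariances are separated by a constant multiple of $h^\alpha$.
The bound \eqref{eq:kl} is at most $Cc'^2h^{-k}$, which is small enough for small $c'$.

\medskip\noindent\textbf{Step 3. (The term $d/(nm)$).}
Take $g=0$ and $d$ large. Choose $e^{cd}$ unit vectors $u$, with their first $k$ coordinates equal to zero, at mutual distances at least $1/2$.
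Let $A_u$ be $A_0$ with its first row replaced by $(1-\epsilon^2)^{1/2}e_1^\top+\epsilon u^\top$, and let $K_u$ be the resulting covariance.
Let $\Jc$ be the operator of Appendix~\ref{app:upper} for $A=B=B_0=A_0$.
Taylor's formula gives $K_u-K_{u'}=\epsilon\Jc\{e_1(u-u')^\top\}+O(\epsilon^2)$ in $L^2$.
By Lemma~\ref{lem:coercive}, $\|K_u-K_{u'}\|_2\ge c\epsilon$ for small $\epsilon$.
By Assumption~\ref{as:3}, the bound \eqref{eq:kl} is at most $Cnm\epsilon^2$.
Take $\epsilon^2=c'\min\{1,d/(nm)\}$ with $c'$ small. \qed

\section{Proofs of Theorems~\ref{thm:csq} and~\ref{thm:lowdeg}}

The first lemma adapts the construction of smooth links in \citet{DPLB} so that the links separate points.

\begin{lemma}\label{lem:blind}
There is a sequence $(f_r)$ with the properties stated in Section~\ref{sec:hard}.
\end{lemma}

\begin{proof}
Fix $z\ne z'$ and let $\mathbf h=(h_1,\dots,h_{\ell-1})$.
The origin is an interior point of the convex hull of $\{\mathbf h(x):x\ne z'\}$, since a nonzero polynomial with Gaussian mean zero cannot be nonnegative.
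Choose distinct points $x_1=z,x_2,\dots,x_J$, all different from $z'$, such that the origin is interior to the convex hull of the $\mathbf h(x_j)$.
Then the matrix with columns $\mathbf h(x_j)$ has full row rank, and its kernel contains a strictly positive vector.
Projecting this vector onto the kernel at nearby configurations $x$ gives smooth positive weights $w_j(x)$ with $\sum_jw_j(x)\mathbf h(x_j)=0$.

Let $\varphi$ be the standard normal density, and solve $x_j'(y)=w_j(x(y))/\varphi(x_j(y))$ from the chosen points.
Take $y_0$ so small that the intervals $x_j([-y_0,y_0])$ are disjoint and do not contain $z'$.
Let $\chi$ be smooth and supported in $(-y_0,y_0)$, with $\chi(0)=1$.
Set $f(x_j(y))=\chi(y)$, and $f=0$ elsewhere.
Then $f$ is smooth, $f(z)=1$ and $f(z')=0$. For bounded $\psi$ with $\psi(0)=0$, a change of variables gives
\[
\E\{\mathbf h(Z)\psi(f(Z))\}=\int\psi(\chi(y))\sum_jw_j(x(y))\mathbf h(x_j(y))\,dy=0 .
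\]
Since $\E\mathbf h(Z)=0$, it follows that $\E\{\mathbf h(Z)\mid f(Z)\}=0$.
Centering and rescaling $f$ preserve this property.
The open sets $\{(x,x'):f(x)\ne f(x')\}$ cover the complement of the diagonal, and a countable subcover gives the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csq}]
We use the counting argument of \citet{Sz}.
By \eqref{eq:blind}, $H=\sum_{q,q'\ge\ell}c_{qq'}h_q\otimes h_{q'}$. Hence
\[
|\langle K_v,K_{v'}\rangle|=\Big|\sum c_{qq'}^2(v^\top v')^{q+q'}\Big|\le\sigma_H^2|v^\top v'|^{2\ell}.
\]
Two independent uniform directions satisfy $|v^\top v'|>d^{-1/4}$ with probability at most $2e^{-\sqrt d/2}$.
So, for large $d$, there are at least $e^{\sqrt d/5}$ directions with pairwise inner products at most $d^{-1/4}$ in absolute value.

Let $\tau=2\sigma_Hd^{-\ell/4}$ and $\|q\|_2\le1$. Suppose that $|\langle q,K_v\rangle|>\tau$ for exactly $S$ of these directions.
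Summing these kernels with suitable signs gives $S^2\tau^2\le\sigma_H^2(S+S^2d^{-\ell/2})$, so $S\le d^{\ell/2}$.
Answer every query by zero, and count the normalized output as one more query.
For large $d$, some direction $v$ is not excluded by any query.
For this $v$ all the answers are valid, and $|\langle\widetilde K,K_v\rangle|\le\tau\|\widetilde K\|_2$.
Therefore $\|\widetilde K-K_v\|_2^2\ge\sigma_H^2-\tau^2\ge\sigma_H^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}]
Let $Z_{ij}=v^\top T_{ij}$.
In all three cases we can write $Y_{ij}=\xi_if_{\nu_i}(Z_{ij})+\varepsilon_{ij}'$, where the variables $\xi_i,\nu_i,\varepsilon'_{ij}$ are independent of $v$ and of the locations.
In case (c) we take $\xi_i=\nu_i=1$ and use that $G$ has constant variance and $m=1$.
Let $W$ collect these variables and the values $f_{\nu_i}(Z_{ij})$. Then $W$ determines the responses and is independent of $v$.

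Expand $\Theta=\sum_a\Theta_a h_a$ in the orthonormal Hermite polynomials $h_a$ of all the locations, with coefficients $\Theta_a$ depending on the responses.
Then $\operatorname{Var}_0\Theta\ge\sum_{a\ne0}\E\Theta_a^2$.
By the Cauchy--Schwarz inequality, it suffices to bound the sum of $\E\{\E_1(h_a\mid W)\}^2$ over nonconstant $h_a$ of degree at most $D$.

For one location and a multi-index $a$ of order $q$, we have $\E\{h_a(T)\mid v^\top T\}=(q!/a!)^{1/2}v^ah_q(v^\top T)$.
Given $(v,W)$, the locations are independent.
Put $\zeta_{ij,q}=\E\{h_q(Z_{ij})\mid\nu_i,f_{\nu_i}(Z_{ij})\}$, and let $v'$ be an independent copy of $v$.
By the multinomial theorem, the polynomials with degree $q_{ij}$ in $T_{ij}$ contribute in total
\[
\E(v^\top v')^{e}\;\E\prod_{i,j}\zeta_{ij,q_{ij}}^2,\qquad e=\sum_{i,j}q_{ij}.
\]
The first factor is at most $(e/d)^{e/2}$.
The second is at most one, as is seen by conditioning on the $\nu_i$, and by \eqref{eq:blind} it vanishes if some $q_{ij}$ lies strictly between $0$ and $\ell$.
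The remaining arrays with sum $e$ have at most $e/\ell$ nonzero entries, so there are at most $2^e(nm)^{e/\ell}$ of them.
The whole sum is therefore at most $\sum_{e\ge\ell}x^e\le2x^\ell$, where $x=2(nm)^{1/\ell}(D/d)^{1/2}\le1/2$.
\end{proof}

\section{Technical lemmas}\label{app:tech}

Assumption~\ref{as:1} and the bound $\E F(z)^4\le L$ give
\begin{equation}\label{eq:cond}
\E(YY'\mid T,T')=\Ko(T,T'),\qquad\E\{(YY')^2\mid T,T'\}\le C .
\end{equation}
The first two lemmas need only these conditions.

\begin{lemma}[Variance of a batch average]\label{lem:var}
For a fixed vector-valued function $\psi$ and a fixed real function $h$ of $(T,T')$,
\[
\E\big|\Av_b\{\psi(YY'-h)\}-\E\{\psi(\Ko-h)\}\big|^2\le\frac C{N_b}\E\big[|\psi|^2\{1+(\Ko-h)^2\}\big]+\frac Cb\|\E\psi\psi^\top\|_\op .
\]
\end{lemma}

\begin{proof}
Given the processes, the pairs are independent.
So the expected conditional variance is at most $N_b^{-1}\E\{|\psi|^2(YY'-h)^2\}$, which gives the first term by \eqref{eq:cond}.
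The centered conditional mean is the average of the $b$ independent centered vectors $\int\psi\,(X_i\otimes X_i-\Ko)\,dP_T^{\otimes2}$.
Each has squared norm at most $\|\E\psi\psi^\top\|_\op\|X_i\otimes X_i-\Ko\|_2^2$, and the last factor has mean at most $L$.
\end{proof}

\begin{lemma}[Selection]\label{lem:select}
Let $K_1,\dots,K_J$ be fixed functions bounded by $L$, and let $\wh K$ minimize $\Av_b(YY'-K)^2$ among them. Then
\[
\E\|\wh K-\Ko\|_2^2\le2\min_j\|K_j-\Ko\|_2^2+CJ/b .
\]
\end{lemma}

\begin{proof}
Let $K_*$ attain the minimum on the right.
The difference between the empirical losses of $K_j$ and $K_*$ is $\Av_b\{(K_j-K_*)(K_j+K_*-2YY')\}$.
Its mean is $\|K_j-\Ko\|_2^2-\|K_*-\Ko\|_2^2$.
By \eqref{eq:cond} and independence of the subjects, its variance is at most $C\|K_j-K_*\|_2^2/b$.
Let $\zeta$ be the largest absolute deviation from the mean divided by $\|K_j-K_*\|_2$, with $0/0=0$. Then $\E\zeta^2\le CJ/b$.
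For $x=\|\wh K-\Ko\|_2$ and $y=\|K_*-\Ko\|_2$, the definition of $\wh K$ gives $x^2-y^2\le\zeta(x+y)$. Hence $x\le y+\zeta$.
\end{proof}

The last two lemmas are stated in the setting of Steps 1 and 2 of Appendix~\ref{app:upper}.

\begin{lemma}[Local identifiability]\label{lem:coercive}
For all $V\in\Vc$, we have $\|(I-\Pi)\Jc V\|_2^2\ge c_*|V|^2$.
\end{lemma}

\begin{proof}
Let $r_0=1/(4L)$. We first show that
\begin{equation}\label{eq:grad}
\iint_{|z|,|z'|\le r_0}\{u^\top\nabla_1H(z,z')\}^2\,dz\,dz'\ge c|u|^2
\end{equation}
uniformly over $\Pc$.
If not, there are laws in $\Pc$ and unit vectors $u_j$ along which the integral tends to zero.
The Hessians of the $H_j$ are uniformly bounded.
So, along a subsequence, $u_j\to u$, $H_j\to H_\infty$ in $C^1$ on compact sets, and $\kappa_{F_j}$ converges to an integrally strictly positive definite $\kappa$.
With $z_1=r_0u/2$, we obtain $H_\infty(z_1,z')=H_\infty(0,z')$ for $|z'|\le r_0$.
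Therefore $\E\{F_j(z_1)-F_j(0)\}^2\to0$ and $\kappa(z_1,0)=1$.
The difference of the point masses at $z_1$ and $0$ then has $\Ec_\kappa=0$, a contradiction.

Now let $V\neq0$, and write $B=SO_1$ with $S=(BB^\top)^{1/2}\succeq I$, so that $O_1$ has orthonormal rows.
Let $V_\parallel=VO_1^\top O_1$ and $V_\perp=V-V_\parallel$.
Since $VB^\top=V\Delta^\top$, we have $|V_\parallel|\le2\delta|V|$, and hence $|V_\perp|\ge|V|/2$.
The function $V_\parallel T$ is determined by $BT$.
Write $V_\perp=V'O_2$, where the rows of $O_2$ are an orthonormal basis of the row space of $V_\perp$. Then $|V'|=|V_\perp|$.

By Assumption~\ref{as:2}, $(x,y)=(O_1T,O_2T)$ has density at least $1/L$ on $\{|x|,|y|\le2r_0\}$.
In these variables and their independent copies,
\[
(I-\Pi)\Jc V=\nabla_1H^*(Sx,Sx')^\top V'y+\nabla_2H^*(Sx,Sx')^\top V'y'-g(x,x')
\]
for some function $g$.
On a product of centered balls, the constant function and the coordinates of $y$ and $y'$ are orthogonal for Lebesgue measure.
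Integrating over $y$ and $y'$ therefore gives
\[
\|(I-\Pi)\Jc V\|_2^2\ge c\iint_{|x|,|x'|\le2r_0}\big|(QV')^\top\nabla_1H(QSx,QSx')\big|^2dx\,dx' .
\]
The singular values of $QS$ lie in $[1/2,2]$.
Change variables and apply \eqref{eq:grad} to the columns of $QV'$. The right side is at least $c|QV'|^2\ge c_*|V|^2$.
\end{proof}

\begin{lemma}[Ridge fit]\label{lem:ridge}
We have $D_b\le C\Lambda_b^{k+1}N_b^{k/(2\alpha+k)}\le C'N_b$, and
\begin{align}
\|(I-\Sc)H_B^*\|_2^2&\le C_\delta\,\Lambda_b^{k+2}N_b^{-2\alpha/(2\alpha+k)},\label{eq:bias}\\
\E\|\wh h_B-\Sc\Ko\|_2^2&\le C\big\{1/b+D_b/N_b+\delta^2\|(I-\Sc)\Ko\|_2^2\big\}.\label{eq:variance}
\end{align}
\end{lemma}

\begin{proof}
Write $N=N_b$, $D=D_b$ and $R=N^{1/(2\alpha+k)}$.
For $x\ge1$, there are at most $C(\rho x)^k$ lattice points with $1+|a|/\rho\le x$.
Splitting the range of $1+|a|/\rho$ into dyadic intervals gives $D\le C\rho^{2k}R^k\log(eR)$, which is the first claim.

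For \eqref{eq:bias}, take a smooth function $\chi$ that equals one on $[-1,1]^k$ and is supported in $(-2,2)^k$.
Expand $H^*(z,z')\chi(z/\rho)\chi(z'/\rho)$ in a Fourier series on $[-2\rho,2\rho]^{2k}$.
Since $\rho\ge1$, Parseval's identity for the mixed derivatives shows that the coefficients satisfy
\[
\sum_{a,a'}|c_{aa'}|^2(1+|a|/\rho)^{2\alpha}(1+|a'|/\rho)^{2\alpha}\le C .
\]
The partial sum over $\mathcal I_b$, evaluated at $(Bs,Bt)$, has the form $\phi^\top\theta$ with $|\theta|\le C$.
The density of $BT$ is at most $L$.
So the event that $BT,BT'\in[-\rho,\rho]^k$ contributes at most $C\rho^{2k}R^{-2\alpha}$ to $\|H_B^*-\phi^\top\theta\|_2^2$.
Its complement has probability at most $CN^{-2}$, by Assumption~\ref{as:1} and $\|B\|_\op\le2$.
As $|\phi|^2=D$, the complement contributes at most $CD/N^2$.
Finally, $\Sc H_B^*$ minimizes the penalized distance, so
\[
\|(I-\Sc)H_B^*\|_2^2\le\|H_B^*-\phi^\top\theta\|_2^2+\lambda|\theta|^2\le C(\rho^{2k}R^{-2\alpha}+D/N^2+\lambda).
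\]
This proves \eqref{eq:bias}.

For \eqref{eq:variance}, we follow the usual analysis of ridge regression \citep{CDV}.
Let $\wh\Sigma=\Av_b\phi\phi^\top$ and $\psi=(\Sigma+\lambda I)^{-1/2}\phi$. Then
\[
\E\psi\psi^\top\preceq I,\qquad\E|\psi|^2\le2D,\qquad|\psi|^2\le u:=D/\lambda=\delta^2N/\Lambda_b .
\]
The $N$ pairs of locations are independent.
The centered matrices $\E\psi\psi^\top-\psi\psi^\top$ have largest eigenvalue at most $u$ and second moment at most $uI$.
By the matrix Bernstein inequality \citep[Theorem~1.4]{Tr}, the event $\Omega=\{\wh\Sigma+\lambda I\succeq(\Sigma+\lambda I)/2\}$ satisfies
\[
\Pr(\Omega^c)\le2D\exp\{-N/(10u)\}\le2DN^{-10}.
\]
Write $\Sc\Ko=\phi^\top\theta_\lambda$. Then $\lambda\theta_\lambda=\E\{\phi(\Ko-\Sc\Ko)\}$, and
\[
\wh\theta-\theta_\lambda=(\wh\Sigma+\lambda I)^{-1}\big[\Av_b\{\phi(YY'-\Sc\Ko)\}-\lambda\theta_\lambda\big].
\]
Hence, on $\Omega$,
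\[
\|\wh h_B-\Sc\Ko\|_2\le2\big|\Av_b\{\psi(YY'-\Sc\Ko)\}-\E\{\psi(\Ko-\Sc\Ko)\}\big| .
\]
By Lemma~\ref{lem:var}, the mean square of the right side is bounded as in \eqref{eq:variance}.

It remains to treat $\Omega^c$.
Comparing the ridge criterion at $\wh\theta$ and at $0$ gives $\|\wh h_B\|_2^2\le D|\wh\theta|^2\le N\Av_b(YY')^2$. Also $\|\Sc\Ko\|_2\le L$.
The event $\Omega$ depends only on the locations.
By \eqref{eq:cond}, its complement therefore contributes at most $CN\Pr(\Omega^c)\le CD/N$.
\end{proof}

\end{document}
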